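\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\Proj}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\DeclareMathOperator{\QR}{QR}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
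\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}

\title[Reed-Solomon codes and modular forms]{Refined weight enumerators of Reed-Solomon codes and modular forms of degree one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kaplan and Petrow expressed the coefficients of the quadratic residue weight enumerator of the projective Reed-Solomon code of dimension $q-4$ through traces of Hecke operators. We treat dimension $q-h$ for every even $h$. We find all pairs $(h,n)$ for which the coefficients of weight $n$ are polynomials in $q$, and all pairs for which they can be written in terms of elliptic modular forms. For $h=6$ every coefficient is given by elliptic and Siegel modular forms, and Siegel forms are unavoidable in each weight $n\ge 10$. For $h=4$ we determine the optimal bounds on the weights of the modular forms, and we extend the theorem to the quartic residue weight enumerator, where $\Gamma(4)$ takes the place of $\Gamma(2)$.
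\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to decide which Reed-Solomon codes have quadratic residue weight enumerators that are governed by elliptic modular forms. Kaplan and Petrow \cite[Theorem 2]{KP} proved that this is so for the dual of the code of binary quartic forms: each coefficient is a combination of polynomials and traces of Hecke operators for $\SL_2(\Z)$, $\Gamma_0(2)$ and $\Gamma_0(4)$. We answer the question for forms of every even degree and for words of every weight. In degree six we obtain the analogous theorem with Siegel modular forms. In degree four we put their theorem in optimal form and prove it for a finer enumerator. These results bear on Research Problem 11.2 of \cite{MS}.

Hecke operators appear in the weight distributions of the Melas and Zetterberg codes \cite{SV} and of codes from plane cubics \cite{Kap}. The moments of elliptic curves with prescribed torsion that underlie such formulas are computed in \cite{KP2}. Closest to our setting after \cite{KP} is the work of Sikora \cite{Sik} on self-dual generalized Reed-Solomon codes, which in our language concerns words of minimal weight. He writes their number as a sum of characters of resultants, a step he credits to Li and Zhou, exchanges the two arguments of the resultant, and obtains closed formulas for lengths up to $8$. Proposition \ref{recip} extends this exchange to all weights. Lowering the genus by quadratic reciprocity is also the method of Bergstr\"om's counts of pointed hyperelliptic curves \cite{Ber}. Our input in genus two is the description of the cohomology of the Siegel threefold of level two, conjectured by Bergstr\"om, Faber and van der Geer \cite{BFG} and established by R\"osner \cite{Ros} and Shmakov \cite{Shm}.

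\subsection{Codes, enumerators and modular forms}

Throughout, $q=p^v$ is odd, $\chi$ is the quadratic character of $\F_q$, and $\epsilon=\chi(-1)$. Multiplicative characters vanish at $0$. Let $\cP_h$ be the space of binary forms of degree $h$ over $\F_q$. Evaluating at representatives of the points of $\Proj^1(\F_q)$ gives the projective Reed-Solomon code $C_{1,h}\subseteq\F_q^{q+1}$. For $h<q$ its dual is $C_{1,q-h-1}$, of dimension $q-h$ and minimal weight $h+2$.

Let $h$ be even, and let $A^{(h)}_{j,k}(q)$ count the words of $C_{1,h}^\perp$ in which $j$ coordinates are non-zero squares and $k$ are non-squares. The \emph{quadratic residue weight enumerator} is
\[
\QR_{C_{1,h}^\perp}(X,Y,Z)=\sum_{j,k}A^{(h)}_{j,k}(q)X^{q+1-j-k}Y^jZ^k .
\]
We call $n=j+k$ the weight of the coefficient, and we put $U=(Y+Z)/2$ and $V=(Y-Z)/2$.

For an elliptic newform $\varphi$, let $a_\varphi(q)$ be the sum of the $v$th powers of the two reciprocal roots of its Euler factor at $p$. Thus $a_\varphi(p)$ is the Hecke eigenvalue. The corresponding sum over $S_\kappa(\Gamma_0(N))$, for $N\mid 4$, is
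\[
\Tr_{N,\kappa}(q)=\tr_{\Gamma_0(N),\kappa}T_q-p^{\kappa-1}\tr_{\Gamma_0(N),\kappa}T_{q/p^2},
\]
where $T_1$ is the identity and $T_{1/p}=0$.

Let $\Gamma[2]\subset\Sp_4(\Z)$ be the principal congruence subgroup of level two, and $S_{a,b}(\Gamma[2])$ its space of cusp forms of weight $\Sym^a\otimes\det^b$, with $b\ge3$. An eigenform $\Xi$ is of \emph{general type} if it is not a Saito-Kurokawa or Yoshida lift. We define $a_\Xi(q)$ in the same way from the four reciprocal roots of the spinor Euler factor.

Consider three $\Q[q]$-modules $\cH_0\subset\cH_1\subset\cH_2$ of functions on odd prime powers:
\begin{itemize}
\item $\cH_0$ is generated by $1$;
\item $\cH_1$ is generated by $1$ and the $\Tr_{N,\kappa}$ with $N\in\{1,2,4\}$;
\item $\cH_2$ is generated by $1$, $a_\varphi$, $a_\varphi a_{\varphi'}$ and $a_\Xi$, where $\varphi,\varphi'$ are newforms for $\SL_2(\Z)$, $\Gamma_0(2)$ or $\Gamma_0(4)$, and $\Xi$ is an eigenform of general type for $\Gamma[2]$.
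\end{itemize}

\subsection{Main results}

\begin{thm}\label{main}
Let $h\ge2$ be even, let $n\ge h+2$, and put
\[
g=\min\left(\frac h2-1,\ \left\lfloor\frac{2n-h-6}{4}\right\rfloor\right).
\]
Let $\Pi$ consist of all but finitely many of the primes in some reduced residue class.
\begin{enumerate}
\item[(a)] If $g\le2$, then on each residue class of $q$ modulo $4$ every $A^{(h)}_{j,k}$ of weight $n$ agrees with an element of $\cH_g$.
\item[(b)] If $g\ge1$, then some $A^{(h)}_{j,k}(p)$ of weight $n$ is not given on $\Pi$ by a polynomial in $p$.
\item[(c)] If $g\ge2$, then some $A^{(h)}_{j,k}(p)$ of weight $n$ is not given on $\Pi$ by any complex polynomial in $p$ and eigenvalues $a_\varphi(p)$ of elliptic newforms, whatever their weights, levels and characters.
\end{enumerate}
\end{thm}

So the coefficients of weight $n$ are all polynomial exactly when $g=0$, and elliptic modular forms suffice exactly when $g\le1$. The cases of (a) are as follows.
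\[
\begin{array}{c|l|l}
g&\text{infinite family}&\text{remaining pairs }(h,n)\\ \hline
0&h=2&(4,6)\\
1&h=4,\ n\ge7&(6,8),\ (6,9),\ (8,10)\\
2&h=6,\ n\ge10&(8,11),\ (8,12),\ (10,12),\ (10,13),\ (12,14)
\end{array}
\]
The obstruction in (c) is always the same eigenform $\Xi_0\in S_{2,5}(\Gamma[2])$.

\begin{example}\label{ex6}
Up to terms involving only $q$ and elliptic modular forms, the part of degree $10$ of $\QR_{C_{1,6}^\perp}(1,Y,Z)$ is
\[
-\epsilon\,\frac{(q-1)^2q(q+1)}{655360}\,a_{\Xi_0}(q)\,(Y+Z)^4(Y-Z)^6 .
\]
\end{example}

For $h=4$ we can be more precise. Define power series in $U,V$ by
\[
D=\sqrt{(1-U)^2-\epsilon qV^2},\qquad \Omega=\frac{1+(q-1)U}{D},\qquad
\theta=\artanh\frac{\sqrt{\epsilon q}\,V}{1-U},
\]
and, for even $m\ge 0$,
\[
c_m=\sum_{i\ge0}\frac{(m+1)\,q^i\,\theta^{m+2i}}{i!\,(m+i+1)!}.
\]
Put $Q_1(x)=x$, $Q_2(x)=(x-1)^2/2$ and $Q_4(x)=(x-1)^3(x+3)/24$.

\begin{thm}\label{sharp}
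Fix $j,k,\epsilon$ with $n=j+k\ge7$. For even $\kappa\ge 2$ let $\mu_{N,\kappa}\in\Q[q]$ be the coefficient of $Y^jZ^k$ in $D^{q+1}Q_N(\Omega)c_{\kappa-2}$. There is $R\in\Q[q]$ such that, for all $q\equiv\epsilon\pmod4$,
\[
A^{(4)}_{j,k}(q)=R(q)-\frac{(q-1)^2(q+1)}{q^4}\sum_{N\in\{1,2,4\}}\sum_\kappa\mu_{N,\kappa}(q)\Tr_{N,\kappa}(q).
\]
The largest weight $\kappa_N$ with $\mu_{N,\kappa_N}\ne0$ is given by $\kappa_1=2\lfloor n/2\rfloor+2$,
\[
\kappa_2=\begin{cases}n-2&\text{if $n$ is even and }(j-k)^2=n,\\ 2\lfloor n/2\rfloor&\text{otherwise,}\end{cases}
\]
and
\[
\kappa_4=\begin{cases}n-3&\text{if $n$ is odd and }(j-k)^2=3n-2,\\ 2\lfloor (n-1)/2\rfloor&\text{otherwise.}\end{cases}
\]
\end{thm}

The generic values of $\kappa_N$ are the upper bounds of \cite{KP}. Those bounds thus drop along two infinite families, which contain $(j,k)=(10,6)$ and $(12,5)$ respectively, and nowhere else.

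Changing the representative of a point multiplies a coordinate of $C_{1,4}^\perp$ by an arbitrary fourth power. The finest statistic of a coordinate that does not depend on this choice is therefore its class modulo fourth powers. For $q\equiv3\pmod4$ this is its class modulo squares. For $q\equiv1\pmod4$, let $\psi$ be a character of order $4$, and let $J=\sum_x\psi(x)\psi(1-x)$, so that $J\bar J=q$. For $\mathbf j=(j_0,\dots,j_3)$ let $A_{\mathbf j}$ count the words of $C_{1,4}^\perp$ with exactly $j_s$ coordinates $x$ satisfying $\psi(x)=i^s$. These are the coefficients of the \emph{quartic residue weight enumerator}. We regard them as functions of $(q,\psi)$, and likewise the elements of $\cR=\Q(i)[J^{\pm1},\bar J^{\pm1}]$.

\begin{thm}\label{quartic}
Restrict $q$ to one of the classes $1,5\pmod 8$. For each $\mathbf j$ there are $R,R_\varphi\in\cR$ with
\[
A_{\mathbf j}=R+\sum_\varphi R_\varphi\,a_\varphi(q),
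\]
where $\varphi$ runs over the newforms of weight $\kappa\le j_0+\dots+j_3+2$, level dividing $16$ and character $\chi_{-4}^\kappa$. Conversely, for each $\kappa\ge2$, the sum of the $a_\varphi(q)$ over an eigenbasis of $S_\kappa(\Gamma_0(16),\chi_{-4}^\kappa)\cong S_\kappa(\Gamma(4))$, multiplied by $(q-1)^2(q+1)$, is an $\cR$-linear combination of the $A_{\mathbf j}$.
\end{thm}

Remarks:
\begin{enumerate}
\item For $n=7$, Theorem \ref{sharp} gives the non-polynomial part
\[
-\tfrac{1}{18432}(q-1)^2q(q+1)\Tr_{4,6}(q)(Y+Z)^3(Y-Z)^4,
\]
in agreement with Examples 1 and 2 of \cite{KP}.
\item In each even weight $\kappa\ge16$ there are newforms of all three levels $1,2,4$, and their twists by $\chi_{-4}$ have level $16$. By independence of characters, as in Section \ref{siegel}, the coefficient of $\Tr_{N,\kappa}$ is then unique, even for $q=p$. So for $n\ge19$ no other formula of this shape has smaller weights.
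\item The dual of the classical Reed-Solomon code consists of the words of $C_{1,h}^\perp$ that vanish at one given point. Since $\GL_2(\F_q)$ is transitive on points, its coefficients of weight $n$ are ours multiplied by $(q+1-n)/(q+1)$.
\item Parts (b) and (c) of Theorem \ref{main} treat the coefficients of a given weight together. We do not classify them one at a time. For $g\ge3$, Proposition \ref{recip} gives a formula in terms of hyperelliptic curves of genus at most $g$, but we do not identify it with automorphic forms.
\end{enumerate}

\section{Weight enumerators of codes from hyperelliptic curves}

We first combine the MacWilliams theorem with quadratic reciprocity. We then parametrize binary quartics in a way that will serve for both quadratic and quartic characters.

\subsection{The MacWilliams theorem and reciprocity}

Fix a non-trivial additive character $\mathbf e$ of $\F_q$. Put $\hat\phi(x)=\sum_c\phi(c)\mathbf e(cx)$, write $G(\cdot)$ for Gauss sums, and let $\delta$ be the indicator function of $0$. Orthogonality of characters gives the MacWilliams identity
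\begin{equation}\label{mac}
\sum_{c\in C_{1,h}^\perp}\prod_P\phi(c_P)=q^{-h-1}\sum_{f\in\cP_h}\prod_P\hat\phi(f(P)),
\end{equation}
where $P$ runs over $\Proj^1(\F_q)$. For $\phi=(1-U)\delta+U+V\chi$ it reads
\begin{equation}\label{macq}
\QR_{C_{1,h}^\perp}(1,Y,Z)=q^{-h-1}\sum_{f\in\cP_h}\prod_P\big(1-U+qU\delta(f(P))+G(\chi)V\chi(f(P))\big),
\end{equation}
with $G(\chi)^2=\epsilon q$. Write the left side as $\sum B_{n,b}U^{n-b}V^b$. For fixed $n$, the $B_{n,b}$ and the $A^{(h)}_{j,n-j}$ span the same $\Q$-vector space of functions of $q$.

For a form $f$ of even degree, let $r(f)$ be its number of zeros in $\Proj^1(\F_q)$, and let $e_a(f)$ be the $a$th elementary symmetric function of the values $\chi(f(P))$. The value $\pm1$ is taken $(q+1-r\pm e_1)/2$ times, so
\begin{equation}\label{kraw}
\sum_a e_as^a=(1-s^2)^{(q+1-r)/2}\exp(e_1\artanh s).
\end{equation}
For even $d\ge0$ put
\[
N_d(a,b)=\sum_{f\in\cP_d}\binom{r(f)}{a}e_b(f).
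\]

If $F$ is squarefree of even degree $b\ge2$, let $\sum_iL_i(F)T^i$ be the numerator of the zeta function of the curve $w^2=F$, which has genus $b/2-1$. Then $L_1=e_1$, we have $L_i=0$ unless $0\le i\le b-2$, and
\begin{equation}\label{fe}
L_{b-2-i}=q^{b/2-1-i}L_i .
\end{equation}
Let $\cS_b$ be the set of squarefree forms of degree $b$ all of whose zeros are rational.

\begin{prop}\label{recip}
We have $B_{n,0}\in\Q[q]$, and $B_{n,b}=0$ for odd $b$. For even $b\ge2$,
\[
B_{n,b}=\epsilon^{b/2}\sum_i\binom{n-q-2}{n-h-2-i}W_i,
\]
where the sum is over $0\le i\le\min(b-2,n-h-2)$ with $a=h+2-b+i\ge0$. Writing $h'=a+i$, we have
\begin{equation}\label{three}
W_i=\sum_{F\in\cS_b}e_a(F)L_i(F)=N_{h'}(a,b)=q^{(h'-h)/2}N_h(a,b).
\end{equation}
\end{prop}

\begin{proof}
Scaling $f$ by a non-square shows that $N_h(a,b)=0$ for odd $b$. For even $b$, expanding \eqref{macq} gives
\[
B_{n,b}=\epsilon^{b/2}\sum_{a\le n-b}\binom{n-q-2}{n-a-b}q^{a+b/2-h-1}N_h(a,b).
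\]
Here the binomial coefficient is the coefficient of $U^{n-a-b}$ in $(1-U)^{q+1-a-b}$. The case $b=0$ follows from $N_h(a,0)=\binom{q+1}{a}q^{\max(h+1-a,0)}$.

Let $b\ge2$ and $F\in\cS_b$. Let $\chi_F$ be the multiplicative function on effective divisors of $\Proj^1$ whose value at a closed point is $1$, $-1$ or $0$ as the point splits, is inert or ramifies in $w^2=F$. Its sum over effective divisors of degree $i$ is $L_i(F)$. For $f\neq0$ of even degree $d$, the symmetry of the resultant gives
\[
\prod_{F(P)=0}\chi(f(P))=\chi(\Res(F,f))=\chi_F(\operatorname{div}f).
\]
The form $f$ vanishes on a set $A$ of $a$ rational points exactly when $\operatorname{div}f-A$ is effective. Each divisor comes from $q-1$ forms $f$, and each set of $b$ rational points from $q-1$ forms $F$. Hence
\[
N_d(a,b)=\sum_{F\in\cS_b}e_a(F)L_{d-a}(F).
\]
Put $i=a+b-h-2$. By \eqref{fe} we have $q^{a+b/2-h-1}L_{h-a}=L_i$, and the exponent equals $(h'-h)/2$. Taking $d=h$ and $d=h'$ completes the proof.
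\end{proof}

Forms with repeated factors contribute nothing new.

\begin{lemma}\label{squares}
For fixed $d,a,b$, the function $N_d(a,b)$ is a $\Q[q]$-linear combination of $1$ and sums $\sum_Fr(F)^\alpha L_1(F)^\beta$, each taken over the squarefree forms of some even degree between $2$ and $d$.
\end{lemma}

\begin{proof}
Put $\phi=1+u\delta+s\chi$, so that $N_d(a,b)$ is the coefficient of $u^as^b$ in $\sum_f\prod_P\phi(f(P))$. The zero form gives $(1+u)^{q+1}$. Every other $f$ is uniquely $FH^2$, with $F$ squarefree and $H$ in a fixed set of representatives for the non-zero forms modulo scalars. An Euler product over closed points gives
\[
\sum_HT^{\deg H}\prod_P\phi\big(F(P)H(P)^2\big)=\frac{\prod_P\big((1-T)\phi(F(P))+T\phi(0)\big)}{(1-T)(1-qT)} .
\]
The numerator has $r(F)$ factors $1+u$, and $(q+1-r(F)\pm e_1(F))/2$ factors $1+Tu\pm(1-T)s$. So each coefficient in $T,u,s$ is a fixed polynomial in $q$, $r(F)$ and $e_1(F)$. For constant $F$ we have $r=0$ and $e_1=\pm(q+1)$, each sign occurring $(q-1)/2$ times. Otherwise $e_1=L_1$.
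\end{proof}

\subsection{Binary quartics as twists}\label{twists}

Let $f$ be a squarefree binary quartic. The double transpositions of its roots are induced by a Klein four-group in $\PGL_2(\overline\F_q)$. Let $\cQ(f)$ be its preimage in $\SL_2(\overline\F_q)$, a quaternion group of order $8$. In suitable coordinates an element of order four is $(x,y)\mapsto(\sqrt{-1}\,x,-\sqrt{-1}\,y)$, and $f$ is a form in $x^2,y^2$. Hence $\cQ(f)$ fixes $f$. On the curve $w^2=f$ this element acts as $(x,y,w)\mapsto(-x,y,-w)$, without fixed points. So $\cQ(f)/\{\pm1\}$ acts on the curve by the translations by $2$-torsion points.

Let $\xi\in\cQ(f)$. By Lang's theorem $\xi=M(M^{(q)})^{-1}$ for some $M\in\SL_2(\overline\F_q)$, unique up to right multiplication by $\SL_2(\F_q)$. The form $f^\xi=f\circ M$ is defined over $\F_q$. The substitution $M$ carries Frobenius on the curves $w^2=f^\xi$ and $z^4=f^\xi$ to $\xi\circ\Fr$ on the corresponding curves for $f$.

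For a monic squarefree cubic $\pi\in\F_q[x]$, put $f_\pi=y^4\pi(x/y)$, and let $E_\pi$ be the elliptic curve $w^2=\pi(x)$.

\begin{lemma}\label{lang}
If $\Phi$ is an $\SL_2(\F_q)$-invariant function on squarefree quartics over $\F_q$, then
\[
\sum_f\Phi(f)=(q^2-1)\sum_\pi\frac18\sum_{\xi\in\cQ(f_\pi)}\Phi(f_\pi^\xi).
\]
\end{lemma}

\begin{proof}
Consider the pairs $(\pi,M)$ with $M(M^{(q)})^{-1}\in\cQ(f_\pi)$. Each $(\pi,\xi)$ arises from $q^3-q$ of them. It suffices to show that each $f$ equals $f_\pi\circ M$ for exactly $8q$ of them.

Let $\Sigma$ be the set of $M\in\SL_2(\overline\F_q)$ for which $f\circ M^{-1}$ has $x^4$-coefficient $0$ and $x^3y$-coefficient $1$. Given the root $M^{-1}(1:0)$ of $f$, such an $M$ is determined up to sign and up to left multiplication by an upper unipotent matrix. As $\cQ(f)/\{\pm1\}$ is simply transitive on the roots, $\Sigma/\cQ(f)$ is a torsor under the additive group, compatibly with Frobenius. Frobenius acts on it as $u\mapsto u^q+\text{constant}$, and so has $q$ fixed points. The $8q$ matrices above these are the $M\in\Sigma$ with $M^{(q)}\in M\cQ(f)$. For them $f\circ M^{-1}$ is rational, so they give exactly the required pairs.
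\end{proof}

For an elliptic curve $E/\F_q$ put $t_E=q+1-\#E(\F_q)$ and $\tau_E=\#E(\F_q)[2]$. It is isomorphic to $E_\pi$ for $q(q-1)/|\Aut_{\F_q}E|$ cubics $\pi$. Suppose that $\xi$ acts as translation by $T$. The equation $\Fr P+T=P$ has $\#E(\F_q)$ solutions, so $L_1(f_\pi^\xi)=-t_E$. Its solutions in $E[2]$ correspond to the rational roots of $f_\pi^\xi$, so
\begin{equation}\label{roots}
r(f_\pi^\xi)=\begin{cases}\tau_E&\text{if }T\in(\Fr-1)E[2],\\0&\text{otherwise.}\end{cases}
\end{equation}

Define $(\nu_1,\nu_2,\nu_4)(E)$ to be $(1,0,0)$, $(1,1,0)$ or $(1,3,6)$ as $\tau_E=1$, $2$ or $4$. By \eqref{roots}, the average of $x^r$ over $\xi$ is $(x^{\tau_E}+\tau_E-1)/\tau_E$, which equals $\sum_NQ_N(x)\nu_N(E)$. Thus for any function $\Phi$, summing over squarefree quartics gives
\begin{equation}\label{quartics}
\sum_fx^{r(f)}\Phi(-L_1(f))=(q-1)^2q(q+1)\sum_{N\in\{1,2,4\}}Q_N(x)\sum_E\frac{\nu_N(E)\Phi(t_E)}{|\Aut_{\F_q}E|}.
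\end{equation}
This identity is equivalent to the count of quartics in \cite[\S2.1]{KP}.

\section{Point count distributions in genus one and two}

\subsection{Genus one}

Let $P_m(t)$ be the coefficient of $T^m$ in $(1-tT+qT^2)^{-1}$. The weights $\nu_N$ count rational level structures for $\SL_2(\Z)$, $\Gamma_0(2)$ and $\Gamma(2)\cong\Gamma_0(4)$. These groups have $s_1=1$, $s_2=2$ and $s_4=3$ cusps. We use the Eichler-Selberg trace formula in the following form; see \cite{Del} or \cite[\S3]{KP}. For even $m\ge0$,
\begin{equation}\label{es}
\sum_E\frac{\nu_N(E)P_m(t_E)}{|\Aut_{\F_q}E|}=(q+1)\mathbf 1_{m=0}-s_N-\Tr_{N,m+2}(q).
\end{equation}
For odd $m$ the sum vanishes, by quadratic twisting.

\begin{proof}[Proof of Theorem \ref{sharp}]
We have $1-U\pm\sqrt{\epsilon q}\,V=De^{\pm\theta}$. A squarefree quartic with $L_1=-t$ therefore contributes $D^{q+1}\Omega^re^{-t\theta}$ to the sum in \eqref{macq}. Only the even part in $t$ survives the summation. The coefficient of $P_m(t)$ in $t^{m+2i}$ is $q^i(m+1)(m+2i)!/(i!\,(m+i+1)!)$, so $\cosh(t\theta)=\sum_{m\text{ even}}c_mP_m(t)$.

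The remaining quartics have squarefree part of degree at most two, or are zero. By the proof of Lemma \ref{squares}, they contribute a polynomial in $q$ to each coefficient of the sum. Now \eqref{quartics} and \eqref{es} give the stated formula, with $R$ a Laurent polynomial.

For $N=1,2,4$ let $\beta=0,2,3$ be the order of vanishing of $Q_N$ at $1$. Since $q$ divides $\Omega-1$, the power $q^{m/2+\beta}$ divides $\mu_{N,m+2}$. This exponent is at least $5$ whenever $S_{m+2}(\Gamma_0(N))\neq0$. Hence the values of $R$ have bounded denominators, and $R$ is a polynomial.

We turn to the weights. Put $d=j-k$, and let $K_a$ be the coefficient of $Y^jZ^k$ in $U^aV^{n-a}$. Applying $Y\partial_Y-Z\partial_Z=V\partial_U+U\partial_V$ gives
\[
dK_a=aK_{a-1}+(n-a)K_{a+1}.
\]
So $K_0\ne0$, and $K_1,K_2,K_3$ are non-zero multiples of $d$, $d^2-n$ and $d(d^2-3n+2)$. In particular $K_1\ne0$ for odd $n$. If $K_2=0$, then $dK_3\neq0$, and so $K_4\ne0$.

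The series $D^{q+1}Q_N(\Omega)c_m$ is even in $V$ and divisible by $V^m$. Its monomials $U^aV^b$ with least $2a+b$ add up to a non-zero constant times
\[
q^{m/2+\beta}V^m(U+\epsilon V^2/2)^\beta .
\]
Let $R_a(q)$ be its coefficient of $U^aV^{n-a}$, and put $\nu=n-m$. It follows that
\[
\mu_{N,m+2}=\sum_{\substack{\max(0,2\beta-\nu)\le a\le\nu\\ a\equiv n\ (\mathrm{mod}\ 2)}}K_aR_a(q),
\]
and that $R_{2\beta-\nu}$ is a non-zero monomial in $q$ when $\beta\le\nu\le2\beta$. Thus $\mu_{N,m+2}=0$ for $\nu<\beta$. For $\nu=\beta$ it vanishes exactly when $K_\beta=0$, which gives the two exceptional families.

It remains to prove non-vanishing for $\nu=\beta+1$, and for $\nu=\beta+2$ when $K_\beta=0$. Now $R_\nu$ is $(\epsilon q)^{m/2}/m!$ times the coefficient of $U^\nu$ in $(1-U)^{q+1-m}Q_N(1+qU/(1-U))$. This gives the following table, in which $R_\nu$ is listed up to a non-zero monomial factor.
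\[
\begin{array}{c|c|c}
(N,\nu)&R_\nu&\mu_{N,m+2}\\ \hline
(1,1)&m-1&K_1R_1\\
(2,3)&q-m-1&K_3R_3+K_1R_1\\
(4,4)&3q-4m-8&K_4R_4+K_2R_2\\
(2,4),\ K_2=0&(q-m-1)(q-m-2)&K_4R_4+K_0R_0\\
(4,5),\ K_3=0&(q-m-3)(q-2m-4)&K_5R_5+K_1R_1
\end{array}
\]
The first row is non-zero because $m$ is even and $n$ is odd. In each other row $R_\nu$ is not a monomial, the second polynomial is a non-zero monomial, and the two $K_a$ are not both zero. Hence $\mu_{N,m+2}\ne0$.
\end{proof}

\subsection{Genus two}

Let $\mathcal A_2[2]$ be the moduli stack of principally polarized abelian surfaces with full level two structure. It carries an action of $\Sp_4(\F_2)\cong\mathfrak S_6$, which on Jacobians permutes the Weierstrass points. For $\lambda=(l,m)$ with $l\ge m\ge0$, let $\V_\lambda$ be the symplectic local system of highest weight $\lambda$. The trace of Frobenius on a stalk of $\V_\lambda$ is a polynomial $P_\lambda$ in $q,L_1,L_2$. These polynomials form a $\Q[q]$-basis of $\Q[q,L_1,L_2]$.

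We need the following part of the formulas conjectured in \cite{BFG} and proved in \cite{Ros,Shm}; see also \cite{BC}. The explicit values are in the tables of \cite[\S10]{BFG}.

\begin{thm}[R\"osner, Shmakov]\label{a2}
Let $l+m$ be even and $\sigma\in\mathfrak S_6$. As a function of $q$, the alternating trace of $\sigma\Fr_q$ on $H^*_c(\mathcal A_2[2],\V_{l,m})$ is the sum of
\begin{itemize}
\item a $\Z[q]$-linear combination of $1$ and the $a_\varphi(q)$, for newforms $\varphi$ on $\SL_2(\Z)$, $\Gamma_0(2)$ or $\Gamma_0(4)$, and
\item a $\Z$-linear combination of the $a_\Xi(q)$, for $\Xi\in S_{l-m,m+3}(\Gamma[2])$ of general type.
\end{itemize}
For $l+m\le6$ there is just one eigensystem of general type, that of a form $\Xi_0\in S_{2,5}(\Gamma[2])$. For $(l,m)=(4,2)$ and $\sigma=1$ the trace is $45-45q^3-9a_{\Xi_0}(q)$. One has $a_{\Xi_0}(3)=-40$ and $a_{\Xi_0}(5)=-1300$.
\end{thm}

Let $\cH_2'\subset\cH_2$ be the submodule generated by $1$, the $a_\varphi$ and the $a_\varphi a_{\varphi'}$.

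\begin{prop}\label{sextics}
The sum of $P_{l,m}(F)$ over the squarefree sextics of a given factorization type lies in $\cH_2$, and involves only Siegel forms from $S_{l-m,m+3}(\Gamma[2])$. Moreover
\[
\sum_{F\in\cS_6}P_{4,2}(F)\equiv-\frac{(q-1)^2q(q+1)}{80}\,a_{\Xi_0}(q)\pmod{\cH_2'} .
\]
\end{prop}

\begin{proof}
For $l+m$ odd the sum vanishes by twisting, so let $l+m$ be even. A genus two curve $C$ arises from $|\GL_2(\F_q)|/|\Aut_{\F_q}C|$ sextics, and a factorization type is a conjugacy class $[\sigma]$ in $\mathfrak S_6$. By the Lefschetz formula, our sum is $|\GL_2(\F_q)|\cdot\#[\sigma]/720$ times the trace in Theorem \ref{a2}, less the contribution of the surfaces that are not Jacobians.

Those surfaces are the products $E\times E'$ and the Weil restrictions of curves $E/\F_{q^2}$. In the first case $(L_1,L_2)=(-t_E-t_{E'},\,t_Et_{E'}+2q)$, and in the second $(L_1,L_2)=(0,-t_E)$. The class of Frobenius in $\mathfrak S_6$ is determined by $\tau_E$ and $\tau_{E'}$, or by $\tau_E$ respectively. The weighted sum over these surfaces is half the weighted sum over ordered pairs $(E,E')$ plus half the weighted sum over $E/\F_{q^2}$. It is therefore a $\Q[q]$-linear combination of products of two sums \eqref{es}, and of sums \eqref{es} taken at $q^2$. These lie in $\cH_2'$, since $a_\varphi(q^2)=a_\varphi(q)^2-2q^{\kappa-1}$ in weight $\kappa$.
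\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(a)}]
The even integers $b,h'$ of Proposition \ref{recip} satisfy
\[
b+h'=h+2+2i\le2n-h-2 .
\]
Hence $\min(b,h,h')\le2g+2$. For each $W_i$ use the expression in \eqref{three} that belongs to the least of $b,h,h'$. If this is $h$, the power of $q$ in that expression is non-negative.

By \eqref{kraw}, \eqref{fe} and Lemma \ref{squares}, we are left with sums of polynomials in $q,L_1,\dots,L_\gamma$ over the squarefree forms of degree $2\gamma+2$ with a given number of rational roots, where $0\le\gamma\le g$. For $\gamma=0$ these are polynomials in $q$. For $\gamma=1$ they lie in $\cH_1$ by \eqref{quartics} and \eqref{es}. For $\gamma=2$ they lie in $\cH_2$ by Proposition \ref{sextics}.
\end{proof}

\section{Galois representations and the proof of Theorem \ref{main}}\label{siegel}

To prove (b) and (c) we show that one particular form always survives, and then that nothing else can imitate it.

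Let $\gamma\in\{1,2\}$ and $b=2\gamma+2$. By Proposition \ref{recip},
\begin{equation}\label{Phi}
B_{n,b}=\epsilon^{b/2}\sum_{F\in\cS_b}\Phi(F),\qquad \Phi=\sum_i\binom{n-q-2}{n-h-2-i}e_{h+2-b+i}L_i .
\end{equation}
By \eqref{kraw} with $r=b$ and by \eqref{fe}, we may regard $\Phi$ as a polynomial in $q,L_1,\dots,L_\gamma$. Write $\Phi=\sum_\lambda d_\lambda(q)P_\lambda$, where $\lambda$ runs over partitions of even size with at most $\gamma$ parts. Put $\lambda_1=(4)$ and $\lambda_2=(4,2)$.

\begin{lemma}\label{positive}
If $\gamma\le g$, then $d_{\lambda_\gamma}(0)>0$.
\end{lemma}

\begin{proof}
Write the Frobenius eigenvalues as $x_1,\dots,x_\gamma,q/x_1,\dots,q/x_\gamma$ and set $q=0$. Then $P_\lambda$ becomes the Schur polynomial $s_\lambda(x_1,\dots,x_\gamma)$. Also $L_i$ becomes $(-1)^i\sigma_i$, where $\sigma_i$ is the $i$th elementary symmetric polynomial. The signs cancel because each term of $\Phi$ has even degree.

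At $q=0$ the binomial coefficients in \eqref{Phi} are positive, and
\[
\sum_ae_as^a=(1-s^2)^{-(b-1)/2}\exp(L_1\artanh s).
\]
So $e_a$ is a combination, with positive coefficients, of all the powers $L_1^c$ with $c\le a$ and $c\equiv a\pmod2$. Every monomial in the $\sigma_i$ is a non-negative combination of Schur polynomials, so there is no cancellation.

Take $i=\min(\gamma,n-h-2)$. The condition $\gamma\le g$ says that $h\ge2\gamma+2$ and $2n-h\ge4\gamma+6$. These give $h+2-b+i\ge b-i$, so $\sigma_1^{b-i}\sigma_i$ occurs. For $\gamma=1$ this is $s_4$. For $\gamma=2$ it is $\sigma_1^6$ or $\sigma_1^4\sigma_2$, which contain $s_{4,2}$ with multiplicity $9$ and $3$ respectively.
\end{proof}

This also gives Example \ref{ex6}. For $(h,n)=(6,10)$, only $b=6$ allows $\min(b,h')\ge6$. In that case only $|\lambda|\le6$ occurs, and $d_{4,2}=3/4!$. Now apply Proposition \ref{sextics}.

Fix $\ell=7$ and an isomorphism $\overline\Q_\ell\cong\C$. We use the following theorem of Taylor, Laumon, Weissauer, Ramakrishnan and others, as stated in \cite[Theorem 3.1]{Wei}. An eigenform $\Xi\in S_{l-m,m+3}(\Gamma[2])$ of general type has an irreducible four-dimensional symplectic $\ell$-adic Galois representation $\rho_\Xi$. It is unramified at $p\nmid2\ell$, where Frobenius has trace $a_\Xi(p)$, multiplier $p^{l+m+3}$, and eigenvalues the reciprocal roots of the spinor Euler factor. It is crystalline at $\ell$ with Hodge-Tate weights $0,m+1,l+2,l+m+3$.

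\begin{lemma}\label{big}
The Zariski closure of the image of $\rho=\rho_{\Xi_0}$ contains $\Sp_4$.
\end{lemma}

\begin{proof}
Suppose that $\rho$ is reducible on an open normal subgroup. Its Hodge-Tate weights $0,3,6,9$ are distinct, so the summands are pairwise non-isomorphic. They are permuted transitively, and are either two planes or four lines. In the second case the symplectic form groups the lines into two pairs. Either way $\rho$ is induced from a quadratic field.

The character of this field occurs in $\End\rho$. It is therefore unramified outside $2\ell$ and crystalline at $\ell$, hence unramified at $\ell$ too. So the field is $\Q(i)$, $\Q(\sqrt2)$ or $\Q(\sqrt{-2})$. In each of these $3$ or $5$ is inert. This forces $a_{\Xi_0}(3)a_{\Xi_0}(5)=0$, contrary to Theorem \ref{a2}.

Thus the identity component of the closure acts irreducibly, and its derived group is $\Sp_4$ or $\Sym^3\SL_2$. In the latter case the image lies in the normalizer, which consists of the scalar multiples of $\Sym^3\SL_2$. Frobenius at $3$ then has eigenvalues $c\alpha^{\pm3},c\alpha^{\pm1}$ with $c^2=3^9$. Put $x=27(\alpha+\alpha^{-1})^2$. Squaring the trace gives
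\[
x(x-54)^2=1600 .
\]
The second elementary symmetric function of the eigenvalues is $27(x-27)(x-54)$. This is rational, because Theorem \ref{a2} expresses $a_{\Xi_0}(3)$ and $a_{\Xi_0}(9)$ through point counts. So the displayed cubic is reducible over $\Q$ and has an integer root. That root must be $u^2$, with $u$ a positive integer and $u\,|u^2-54|=40$. But $u=1,2,4,5,8$ give $53,100,152,145,80$, and larger divisors of $40$ give larger values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(b)} and \textup{(c)}]
Take $\gamma=1$ for (b) and $\gamma=2$ for (c). For $\gamma=1$ let $\rho$ be the representation attached to $\eta(2z)^{12}$, which spans $S_6(\Gamma_0(4))$. For $\gamma=2$ let $\rho=\rho_{\Xi_0}$. In neither case is $\rho$ isomorphic to its twist by a non-trivial Dirichlet character. For $\gamma=2$ this follows from Lemma \ref{big}. For $\gamma=1$ it holds because $\eta(2z)^{12}$ does not have complex multiplication. Let $\rho'$ be the Tate twist of $\rho$ with traces $p\tr\rho(\Fr_p)$.

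By \eqref{quartics} and \eqref{es}, or by Proposition \ref{sextics}, formula \eqref{Phi} writes $\epsilon^{b/2}B_{n,b}(p)$ as a linear combination of Frobenius traces of irreducible Galois representations. The term $\lambda_\gamma$ contributes $\rho'$ with a coefficient that is a non-zero multiple of $d_{\lambda_\gamma}(0)$. This is non-zero by Lemma \ref{positive}.

No other representation in this combination is a Dirichlet twist of $\rho'$. For Tate twists of the representation of a single eigenform, this follows from the dimension and the Hodge-Tate weights. When $\gamma=2$ there are also constituents of tensor products of representations of dimension at most two. The Lie algebra of the Zariski closure of the image of such a constituent is a subquotient of a power of $\mathfrak{gl}_2$. It cannot contain $\mathfrak{sp}_4$, so Lemma \ref{big} excludes these too.

Suppose now that all coefficients of weight $n$ had expressions on $\Pi$ of the kind excluded by the theorem. Then $B_{n,b}(p)$ would have one as well. By the same reasoning, that expression involves no Dirichlet twist of $\rho'$. We may assume that $\Pi$ comes from a class $c$ modulo a multiple of $4$. Multiply the difference of the two expressions by $\sum_\omega\bar\omega(c)\omega(p)$, where $\omega$ runs over the Dirichlet characters to this modulus. The result vanishes for almost all $p$, yet the trace of $\rho'$ occurs in it with non-zero coefficient. This contradicts the Chebotarev density theorem and the linear independence of irreducible characters.
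\end{proof}

\section{Points of order four and the proof of Theorem \ref{quartic}}

Let $q\equiv1\pmod4$. Map $\Z[i]$ to $\F_q$ so that $\psi(x)$ goes to $x^{(q-1)/4}$, and write $i$ also for the image of $i$. In a basis of $E[4]$ with Weil pairing $i$, Frobenius defines a conjugacy class $\sigma_E$ in $\SL_2(\Z/4\Z)$. For a binary quartic $f$ put $S(f)=\sum_P\psi(f(P))$. We use the standard identities \cite{BEW}
\begin{equation}\label{gauss}
G(\psi)G(\bar\psi)=\psi(-1)q,\qquad G(\psi)^2=JG(\chi),\qquad G(\psi)^4=qJ^2 .
\end{equation}

The form $\eta^6$ has weight three on $\Gamma(4)$, integral Fourier coefficients, and fourth power $\Delta$. The group $\SL_2(\Z/4\Z)$ acts on it through a character of order four. Evaluating $\eta^6$ at $E_\pi$ with a basis of $E_\pi[4]$ gives a fourth root of the discriminant, on which Frobenius acts through this character or its inverse. Hence there is a character $\omega_4$ of $\SL_2(\Z/4\Z)$, independent of $(q,\psi)$, with $\omega_4(-1)=-1$ and
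\begin{equation}\label{disc}
\bar\psi(\operatorname{disc}\pi)=\omega_4(\sigma_{E_\pi}).
\end{equation}

The next result says that $\sigma_E$ determines the joint distribution of $r$ and $S/J$ over the twists of Section \ref{twists}.

\begin{prop}\label{table}
Let $E=E_\pi$. Then $S(f_\pi^{-\xi})=-S(f_\pi^\xi)$ and
\[
S(f_\pi^\xi)^2=\varrho(\xi)\,\omega_4(\sigma_E)J^2 ,
\]
where the pairs $(r(f_\pi^\xi),\varrho(\xi))$, for $\xi\in\cQ(f_\pi)/\{\pm1\}$, are as follows.
\[
\begin{array}{c|c|l}
\text{order of $\sigma_E$ in }\PSL_2(\Z/4\Z)&\tau_E&\text{the four pairs }(r,\varrho)\\ \hline
1&4&(4,4),\ (0,0),\ (0,0),\ (0,0)\\
2&4&(4,0),\ (0,4),\ (0,0),\ (0,0)\\
2&2&(2,0),\ (2,0),\ (0,2),\ (0,2)\\
4&2&(2,2),\ (2,2),\ (0,0),\ (0,0)\\
3&1&(1,1),\ (1,1),\ (1,1),\ (1,1)
\end{array}
\]
\end{prop}

\begin{proof}
The fourth roots of unity act on the smooth plane quartic $z^4=f_\pi$. One of the two primitive eigenspaces in its $H^1$ is a plane $H$ with
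\[
\det(1-T\Fr\mid H)=\sum_{u\in\F_q[x]\text{ monic}}\psi(\Res(u,\pi))T^{\deg u}.
\]
The group $\cQ=\cQ(f_\pi)$ acts on $H$, and $S(f_\pi^\xi)=-\tr(\xi\Fr\mid H)$. The element $-1\in\cQ$ acts on the curve as $z\mapsto-z$, hence on $H$ as $-1$. This proves the first assertion. It also shows that $H$ is the two-dimensional irreducible representation of the quaternion group. In particular $\cQ$ lies in $\SL(H)$ and spans $\End H$.

We compute $\det(\Fr\mid H)$. Let $A=\F_q[x]/(\pi)$, with norm $\Nm$. The determinant is the sum of $\psi(\Nm u)$ over monic quadratics $u$. The $x^2$-coefficient of $u\in A$ is $\tr_{A/\F_q}(u/\pi')$. Sorting by this coefficient, and using $\psi^3\neq1$, gives
\[
G(\bar\psi)\det(\Fr\mid H)=\sum_{u\in A}\psi(\Nm u)\,\mathbf e\big(\tr_{A/\F_q}(u/\pi')\big).
\]
Substitute $u\mapsto\pi'u$, and note that $\Nm\pi'=-\operatorname{disc}\pi$. By the Hasse-Davenport relation, the Gauss sum of $A$ is $G(\psi)^3$ times the sign of Frobenius on the roots of $\pi$. That sign is $\chi(\operatorname{disc}\pi)$. Now \eqref{gauss} and \eqref{disc} give
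\[
\det(\xi\Fr\mid H)=\det(\Fr\mid H)=\bar\psi(\operatorname{disc}\pi)J^2=\omega_4(\sigma_E)J^2 .
\]

So $\varrho(\xi)$ is $\tr^2/\det$ of $\xi\Fr$. It equals $4,0,1,2$ as $\xi\Fr$ has order $1,2,3,4$ in $\PGL(H)$. Since $\cQ$ spans $\End H$, this is the order of the automorphism $\operatorname{inn}(\xi)\alpha$ of $\cQ$, where $\alpha$ is the action of Frobenius on $\cQ$.

Send an element of order four in $\cQ$ to its $i$-eigenline. Translation by $T$ fixes the image of $P$ in $\Proj^1=E/\{\pm1\}$ exactly when $2P=T$. We thus get a Frobenius-equivariant bijection from the six elements of order four in $\cQ$ to the six pairs $\pm P$ of points of order four on $E$. The group $\PSL_2(\Z/4\Z)$ acts faithfully on these pairs. Hence $\alpha$ has the same order as the image of $\sigma_E$ in that group.

Finally, $\Aut\cQ\cong\mathfrak S_4$, and its subgroup of inner automorphisms is the Klein group $E[2]$, on which $\alpha$ acts as Frobenius. We combine this with \eqref{roots}.

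If $\tau_E=4$, then $\alpha$ is inner, and $r=4$ only for $\xi=\pm1$. This gives the first two rows.

If $\tau_E=2$, then $\alpha$ is odd, and $(\Fr-1)E[2]$ is its centralizer in the Klein group. Multiplying $\alpha$ by an element of this centralizer preserves its order. Multiplying by either of the other two elements exchanges the orders $2$ and $4$. This gives the next two rows.

If $\tau_E=1$, all four automorphisms have order three.
\end{proof}

\begin{lemma}\label{level4}
Let $\vartheta$ be a $\Q(i)$-valued class function on $\SL_2(\Z/4\Z)$, and let $m\ge0$. Then
\[
\sum_E\frac{\vartheta(\sigma_E)P_m(t_E)}{|\Aut_{\F_q}E|}
\]
is a fixed $\Q(i)$-linear combination of $1$, $q$, $J^{m+1}$, $\bar J^{m+1}$ and the $a_\varphi(q)$, for newforms $\varphi$ occurring in $S_{m+2}(\Gamma_0(16),\chi_{-4}^m)$.
\end{lemma}

\begin{proof}
The irreducible characters of $\SL_2(\Z/4\Z)$ are those of $\mathfrak S_4$ and their products with $\omega_4$. They take values in $\Q(i)$, so we may assume that $\vartheta$ is irreducible. Let $Y(4)$ be the fine moduli scheme over $\Z[i,1/2]$ of elliptic curves with a basis of $E[4]$ of Weil pairing $i$. By the Lefschetz formula, the sum is the alternating trace of Frobenius on a multiplicity space in $H^*_c(Y(4),\Sym^m\V)$, where $\V$ is the relative $H^1$ of the universal curve.

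By Deligne \cite{Del}, the Galois constituents of this cohomology are of three kinds. The cusps, which are rational and split, give the trivial character. For $m=0$ there is $\Q_\ell(-1)$. The others are constituents of the representations of the newforms $\varphi$, restricted to $\Q(i)$.

Such a restriction is irreducible unless $\varphi$ has complex multiplication by $\Q(i)$ \cite{Rib}. In that case its Hecke character has conductor dividing $2$, because the level divides $16$. So $m$ is odd, and the character is $(\varpi)\mapsto\varpi^{m+1}$ for $\varpi\equiv1\pmod2$. Now $J\equiv1\pmod2$ generates the power of norm $q$ of the kernel of $\Z[i]\to\F_q$; see \cite{BEW}. The two constituents therefore have traces $J^{m+1}$ and $\bar J^{m+1}$.

The multiplicities do not depend on $\ell$, by independence of characters. Hence the identity holds in every odd characteristic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quartic}]
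Apply \eqref{mac} to $\phi=(1-U)\delta+U+V_1\psi+V_2\chi+V_3\bar\psi$, where $U,V_1,V_2,V_3$ are now independent variables. The left side is the quartic residue weight enumerator, after an invertible linear change of variables over $\Q(i)$. The right side is $q^{-5}(1-U)^{q+1}\sum_f\Psi_f$, where
\[
\Psi_f=\prod_P(1+u\delta+s_1\bar\psi+s_2\chi+s_3\psi)(f(P)),\qquad u=\frac{qU}{1-U},\quad s_a=\frac{G(\psi^a)V_a}{1-U}.
\]
Scaling $f$ shows that $s_1^{b_1}s_2^{b_2}s_3^{b_3}$ occurs in $\sum_f\Psi_f$ only if $4\mid b_1+2b_2+3b_3$. By \eqref{gauss}, the accompanying product of Gauss sums is then a unit of $\cR$. Here we use that $\psi(-1)$ is fixed by the class of $q$ modulo $8$.

The functions $1,\delta,\bar\psi,\chi,\psi$ span an algebra. Taking logarithms therefore gives
\[
\Psi_f=\exp\big((q+1)\Lambda_0+r\Lambda_1+\bar S\Lambda_2+e_1\Lambda_3+S\Lambda_4\big),
\]
where the $\Lambda_a\in\Q[[u,s_1,s_2,s_3]]$ have no constant term and have linear terms $0,u,s_1,s_2,s_3$. In particular $\Lambda_1,\dots,\Lambda_4$ are formal coordinates. It follows that the $A_{\mathbf j}$ of weight at most $n$ span the same $\cR$-module as the moments
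\begin{equation}\label{moments}
\sum_{f\in\cP_4}r(f)^aS(f)^b\,\overline{S(f)}^{\,c}e_1(f)^d,\qquad a+b+c+d\le n .
\end{equation}

Up to $\GL_2(\F_q)$, the non-zero quartics that are not squarefree are listed below. Here $\alpha,\beta\in\F_q^*$, $x_0\in\F_q$, and $H$ is a squarefree quadratic.
\[
\begin{array}{c|c|c|c}
f&r&e_1&S\\ \hline
\alpha y^4&1&\chi(\alpha)q&\psi(\alpha)q\\
\alpha x^3y&2&0&0\\
\alpha H^2&0\text{ or }2&\chi(\alpha)(q+1-r)&0\\
\alpha y^2((x-x_0y)^2-\beta y^2)&2+\chi(\beta)&-\chi(\alpha)&\psi(\alpha/\beta)J
\end{array}
\]
The last entry uses $\sum_x\chi(x)\psi(1-x)=\psi(4)J$ and $\psi(-4)=1$. The number of forms of each type, with given $r$, is a polynomial in $q$, and the values $\psi(\alpha),\psi(\beta)$ are equidistributed. So these forms and the zero form contribute an element of $\cR$ to \eqref{moments}.

For squarefree quartics we use Lemma \ref{lang}, recalling that $e_1(f_\pi^\xi)=-t_E$. By Proposition \ref{table}, the average of $r^aS^b\bar S^c$ over $\xi$ vanishes if $b+c$ is odd. Otherwise it is
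\[
J^b\bar J^c\,\omega_4(\sigma_E)^{(b-c)/2}\cdot\frac14\sum_{(r,\varrho)}r^a\varrho^{(b+c)/2},
\]
where the sum is over the appropriate row of the table. This is $J^b\bar J^c$ times a fixed class function of $\sigma_E$. Expanding $t_E^d$ in the $P_m$ with $m\le d$ and applying Lemma \ref{level4} proves the first assertion.

For the converse, choose a polynomial in $r$ and $\varrho=S\bar S/q$ that equals $1$ at $(4,4)$ and vanishes at the other pairs in Proposition \ref{table}. Multiply it by $\frac12(1+S^2/(4J^2))P_{\kappa-2}(-e_1)$. Since $\omega_4(-1)=-1$, the average of the product over $\xi$ is $\frac14P_{\kappa-2}(t_E)$ if $\sigma_E=1$, and is $0$ otherwise. Its sum over $\cP_4$ is an $\cR$-linear combination of moments \eqref{moments}, and hence of the $A_{\mathbf j}$. Modulo $\cR$, this sum is a non-zero constant times $(q-1)^2q(q+1)$ times the trace of Frobenius on the cuspidal part of $H^1_c(Y(4),\Sym^{\kappa-2}\V)$. That trace is the sum of the $a_\varphi(q)$ over an eigenbasis. As $A_{\mathbf 0}=1$ and $q$ is a unit of $\cR$, the converse follows.
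\end{proof}

\end{document}
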